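\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\title{All exceptional Askey-Wilson type polynomials\\
come from Darboux-Crum transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Odake and Sasaki intertwined their exceptional continuous Hahn, Wilson and
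Askey-Wilson systems with the original ones by a Darboux-Crum transformation.
We prove that such an intertwining exists for \emph{every} second order
difference operator with polynomial eigenfunctions of all but $m$ degrees.
The result holds on all four lattices of the Askey scheme, for any $q$ that is
not a root of unity, without orthogonality or conditions on the parameters.
At most $m(m+1)$ Darboux steps are needed. For the continuous Hahn, Wilson and
Askey-Wilson types we also determine the seed solutions and lower the bound to
$10m$. An example with one missing degree needs two steps. Hence the bound $m$,
which was conjectured for differential equations, fails for difference equations.
\end{abstract}

\section{Introduction}

Odake and Sasaki \cite{os09} introduced infinitely many exceptional Wilson and
Askey-Wilson polynomials. These are eigenfunctions of second order difference
operators, but their lowest $\ell$ degrees are missing. In \cite{os10} the same
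authors added the continuous Hahn case. They also proved that each of these
operators is intertwined with an operator of the Askey scheme \cite{kls} by one
Darboux-Crum transformation. Repeated transformations led to the multi-indexed
polynomials \cite{os13,odake}, and Dur\'an \cite{duran} built exceptional
Charlier, Meixner and Hahn polynomials from Casoratians. These results are
constructions, and they leave open whether other exceptional families exist.

Here we extend the intertwining theorem of \cite{os10} from particular families
to all of them. We assume only that a second order difference operator has
polynomial eigenfunctions of all but finitely many degrees. We prove that it
is obtained from an operator of the Askey scheme by finitely many Darboux steps,
and we bound their number (Theorem~\ref{thm1}). For the three types treated in
\cite{os10} we then identify the seed solutions, for all values of the
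parameters (Theorem~\ref{thm2}).

For differential equations the corresponding statement was conjectured by
G\'omez-Ullate, Kamran and Milson \cite{gkm}, with the bound of $m$ steps for
$m$ missing degrees. Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{ggm}
proved it without a bound, extending an argument of Oblomkov \cite{obl}, and
later classified the exceptional Jacobi polynomials \cite{ggm2}. For difference
equations, the case with no missing degree is the Bochner type characterisation
of the Askey-Wilson polynomials \cite{gh,ismail,vz08}. We know of no earlier
theorem of this kind for difference equations with missing degrees.

Our argument differs from the monodromy analysis of \cite{ggm,obl}. It is well
known that the operators of the Askey scheme are two-diagonal in a Newton basis;
see for example \cite{vz16}. We show that every exceptional operator is
two-diagonal on a deformed Newton basis. The map from one basis to the other is
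the intertwining operator. The deformed basis is an analogue of Wilson's Baker
function \cite{wilson}. The idea of attaching a module of operators to a
subspace of finite codimension is taken from Cannings and Holland \cite{ch}.

Section two defines the original and exceptional systems and states the results
in \S\,\ref{sec:systems}. The polynomial that deforms the Newton basis is
constructed in \S\,\ref{sec:deform}. Section three derives the intertwining
relations, the seed solutions and the example. Section four collects comments
and says what remains open.

\section{The original and exceptional systems}

\subsection{Difference operators}

We use $s=ix/\gamma$ in place of the coordinate $x$ of \cite{os10}. The shift
$e^{\gamma p}$ then becomes $T$, where $T^cf(s)=f(s+c)$. The sinusoidal
coordinates of the Askey scheme, named after their most general families, are
\begin{equation}
 \eta(s)=\left\{\begin{array}{ll}
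 s&:\text{cH (continuous Hahn)}\\
 s^2&:\text{W (Wilson)}\\
 q^s&:\text{bqJ (big $q$-Jacobi)}\\
 q^s+q^{-s}&:\text{AW (Askey-Wilson)}.
 \end{array}\right.
\end{equation}
Here $q=e^\gamma$ is any nonzero complex number that is not a root of unity.
For cH and W put $z=s$ and $[u]=u$. For bqJ and AW put $z=q^s$ and
$[u]=(q^{u/2}-q^{-u/2})/(q^{1/2}-q^{-1/2})$. Let $R=\C[\eta]$ and
\begin{equation}
 \varphi(s)=\eta(s+\tfrac12)-\eta(s-\tfrac12),\qquad
 S=\tfrac12(T^{\frac12}+T^{-\frac12}),\qquad
 D=\varphi^{-1}(T^{\frac12}-T^{-\frac12}).
\end{equation}
The operators $S$ and $D$ preserve $R$. The ring $\cO=R+R\varphi$ is
$\C[z,z^{-1}]$ for AW and $\C[z]$ otherwise. A \emph{point} is a maximal ideal
of $\cO$, written as a value of $s$. For bqJ this includes the point $z=0$,
which is fixed by all shifts. The degree of a rational function of $\eta$ is its
order of growth at infinity.

Let $\cE_N$ be the space of operators
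\begin{equation}
 K=\sum_{j=0}^Nk_j(s)\,T^{\frac N2-j},\qquad k_j\in\C(z),
 \label{Kform}
\end{equation}
that map $\C(\eta)$ into itself. For cH and bqJ this is no restriction. For W
and AW it means $k_{N-j}(s)=k_j(-s)$. Let $\cD_N\subset\cE_N$ consist of the
operators that map $R$ into itself.

Let $\Pi_N$ be the space of binary forms of degree $N$ in $(1,n)$ for cH and W,
and in $(q^{n/2},q^{-n/2})$ for bqJ and AW. Let $F$ be the field of rational
functions of $n$ or of $q^{n/2}$, respectively. A nonzero element of $F$
vanishes at only finitely many integers. A nonzero element of $\Pi_N$ has at
most $N$ complex zeros. Zeros are always counted with multiplicity and modulo
the period of $q^n$.

The Newton basis at a point $a$ is defined for all $n\in\Z$ by
\begin{equation}
 \phi_0^a=1,\qquad \phi^a_{n+1}=\bigl(\eta-\eta(a+n)\bigr)\phi^a_n .
 \label{newton}
\end{equation}
It satisfies $\phi_n^a=\phi_j^a\phi_{n-j}^{a+j}$. From
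$\eta(s)-\eta(c)=[s-c]\,\varphi(\frac{s+c}2)$ we get
\begin{equation}
\begin{aligned}
 T^{\frac12}\phi^a_n&=[s-a+\tfrac12]\,
 \varphi\bigl(\tfrac12(s+a+n-\tfrac12)\bigr)\,\phi^{a+1/2}_{n-1},\\
 T^{-\frac12}\phi^a_n&=[s-a-n+\tfrac12]\,
 \varphi\bigl(\tfrac12(s+a-\tfrac12)\bigr)\,\phi^{a+1/2}_{n-1}.
\end{aligned}
 \label{half}
\end{equation}
At the point $z=0$ of bqJ we have $\phi_n^a=\eta^n$, and the two prefactors are
$q^{\pm n/2}\eta$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] Each $K\in\cE_N$ is uniquely a sum $\sum_{j=0}^Nr_jS^{N-j}D^j$
with $r_j\in\C(\eta)$. It lies in $\cD_N$ if and only if all $r_j\in R$.
\item[\rm(ii)] If $K\ne0$ and $e=\max_j(\deg r_j-j)$, then
$K\eta^n=\kappa(n)\eta^{n+e}+O(\eta^{n+e-1})$ with $0\neq\kappa\in\Pi_N$.
We call $e$ the \emph{degree} and $\kappa$ the \emph{symbol} of $K$.
\item[\rm(iii)] Let $f\in R$ and let $c$ be a point. Then $(Kf)(c)=0$ for all
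$K\in\cD_N$ if and only if $\phi_{N+1}^{c-N/2}$ divides $f$.
\item[\rm(iv)] For any point $a$, the formula
\begin{equation}
 K\phi_n^a=\hat K(\eta,n)\,\phi_{n-N}^{a+N/2}\qquad(n\in\Z)
 \label{hat}
\end{equation}
defines a bijection $K\mapsto\hat K$ from $\cE_N$ onto $\C(\eta)\otimes\Pi_N$.
In particular, $K\mapsto K\phi_n^a/\phi^a_{n-j}$ is a bijection from $\cE_{2j}$
onto $\C(\eta)\otimes\Pi_{2j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading terms of $S\eta^n$ and $D\eta^n$ are $\alpha_n\eta^n$ and
$[n]\eta^{n-1}$, where $\alpha_n$ is $1$ or $\frac12(q^{n/2}+q^{-n/2})$.
So $S^{N-j}D^j\eta^k$ is zero for $0\le k<j$ and is a nonzero constant for
$k=j$. By Vandermonde's determinant, $K$ is determined by
$K1,K\eta,\dots,K\eta^N$. This triangularity gives (i). In (ii), $\kappa$ is a
sum of products of $N$ elements of $\Pi_1$. It does not vanish at the least $j$
with $\deg r_j-j=e$.

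In (iii), the identity $\bigl(K(\phi_{N+1}^{c-N/2}g)\bigr)(c)=0$ for $g\in R$ is
clear from \eqref{Kform} when $c$ is generic. Its left side is an element of
$\cO$ as a function of $c$, so it holds at every point. Conversely, if the
remainder of $f$ modulo $\phi_{N+1}^{c-N/2}$ has degree $j\geq0$, then
$(S^{N-j}D^jf)(c)\ne0$.

In (iv), each shift in \eqref{Kform} is a product of $N$ half shifts, so
\eqref{hat} follows from \eqref{half}. The map is injective and
$\C(\eta)$-linear, and both spaces have dimension $N+1$.
\end{proof}

Degrees add under composition, and the symbol of $KK'$ is
$\kappa(n+e')\kappa'(n)$.

\subsection{The systems and the main results}
\label{sec:systems}

A \emph{second order operator} is an element
\begin{equation}
 L=A(s)\,T+B(s)+C(s)\,T^{-1}\in\cE_2,\qquad AC\neq0 .
\end{equation}
It corresponds to the similarity transformed Hamiltonian
$\widetilde{\mathcal H}$ of \cite{os10}. We call $L$ \emph{original} if it lies
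in $\cD_2$, has degree zero and has a nonconstant symbol. These are the
operators $r_0S^2+r_1SD+r_2D^2$ of the Askey scheme, with polynomials $r_j$ of
degree at most $j$. Arbitrary complex parameters and all limiting cases are
included.

We call $L$ \emph{exceptional with $m$ missing degrees} if it has a polynomial
eigenfunction of degree $n$ in $\eta$ for all but $m$ values of $n\geq0$. The
requirement $L\in\cE_2$ loses nothing, since it follows from Cramer's rule
applied to three independent eigenpolynomials.

A \emph{Darboux step} $L\to L'$ is a pair of factorisations
\begin{equation}
 L-E=\cB\cF,\qquad L'-E=\cF\cB,\qquad \cF,\cB\in\cE_1,\quad E\in\C .
\end{equation}
A \emph{gauge transformation} is $L\to gLg^{-1}$ with $0\neq g\in\C(\eta)$.

\begin{theorem}\label{thm1}
Let $L$ be exceptional with $m$ missing degrees, on any of the four lattices.
There are an original operator $L_0$ and a nonzero $K\in\cD_M$ such that
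\begin{equation}
 LK=KL_0,\qquad M\le m(m+1).
 \label{main}
\end{equation}
The operator $L$ is obtained from $L_0$ by at most $M$ Darboux steps and a gauge
transformation. If $e$ is the degree of $K$, then for all large $n$ the
eigenpolynomial of $L$ of degree $n+e$ is a multiple of $Kp_n$, where $p_n$ is
the eigenpolynomial of $L_0$ of degree $n$.

Conversely, every operator obtained from an original one by Darboux steps is
gauge equivalent to an exceptional operator.
\end{theorem}

The systems of \cite{os10} are examples with $M=1$. We show in
\S\,\ref{sec:example} that the bound in \eqref{main} is attained for $m=1$.

To describe $K$ on the three lattices of \cite{os10}, we extend the Newton basis
to a complex index $t$. For AW we assume $0<q<1$. Put
\begin{equation}
 \phi^a_t=\left\{\begin{array}{ll}
 \dfrac{\Gamma(s-a+1)}{\Gamma(s-a-t+1)}&:\text{cH}\\[12pt]
 \dfrac{\Gamma(s-a+1)\,\Gamma(s+a+t)}{\Gamma(s-a-t+1)\,\Gamma(s+a)}&:\text{W}\\[12pt]
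 e^{i\pi t}q^{-at-t(t-1)/2}\,
 \dfrac{(q^{a+s},q^{a-s};q)_\infty}{(q^{a+t+s},q^{a+t-s};q)_\infty}&:\text{AW}.
 \end{array}\right.
 \label{phit}
\end{equation}
These functions satisfy \eqref{newton}, \eqref{half} and \eqref{hat} for all
complex $t$. We write $\mathrm W[\,\cdots]$ for the Casoratian with centred
shifts.

\begin{theorem}\label{thm2}
In Theorem~\ref{thm1}, let the lattice be {\rm cH}, {\rm W}, or {\rm AW} with
$0<q<1$. Suppose that the eigenvalue of $L$ in large degree $n$ is quadratic in
$n$ {\rm(cH, W)}, or contains both $q^n$ and $q^{-n}$ {\rm(AW)}. Then $L_0$ and
$K$ can be chosen so that, in addition, $M\le10m$ and the following holds.
There is a point $b$ with
\begin{equation}
 L_0\phi_t^b=\lambda_0(t)\phi^b_t+\mu_0(t)\phi^b_{t-1},
 \label{L0}
\end{equation}
and there is a function $g(s)$ such that
\begin{equation}
 Kf=g(s)\,\mathrm W[y_1,\dots,y_M,f]\qquad\text{for all }f.
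 \label{cas}
\end{equation}
Each seed $y_l$ is a finite linear combination of the functions
$\partial_t^j\phi_t^b$, $0\le j\le3$, taken at points $t\in t_i+\Z_{\ge0}$.
Here the $t_i$ are the zeros of $\mu_0$, of which there are at most four.

Suppose further that no two $t_i$ differ by an integer, and that $\lambda_0$ is
injective on each set $t_i+\Z_{\geq0}$. Then the seeds can be taken to be
eigenfunctions of $L_0$ of the form $\phi^b_{t_i}\,\xi(\eta)$ with polynomials
$\xi$. There are at most $m$ of them for each $i$, so that $M\le4m$.
\end{theorem}

The hypothesis on the eigenvalue excludes only the limiting families. It means
that, up to a factor and an additive constant,
$L_0=V(T-1)+\bar V(T^{-1}-1)$, where
\begin{align*}
 \text{cH}:&\quad V=(s+a_1)(s+a_2),\qquad \bar V=(s-a_3)(s-a_4),\\
 \text{W, AW}:&\quad
 V=\frac{\prod_{j=1}^4[s+a_j]}{\varphi(s)\varphi(s+\frac12)},\qquad
 \bar V(s)=V(-s).
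\end{align*}
The parameters can be labelled so that $b=a_4$. Evaluating \eqref{L0} at
$s=b+n-1$ for $t=n$ gives $\mu_0(t)\propto[t]\prod_j[t+a_j+a_4-1]$, with $j=1,2$
for cH and $j=1,2,3$ otherwise. The zero $t=0$ gives the eigenpolynomials of
$L_0$. The zero $t=1-a_j-a_4$ gives the virtual states of the twist
$(a_j,a_4)\to(1-a_4,1-a_j)$. So for generic parameters every exceptional family
is a multi-indexed family in the style of \cite{os13,odake}, provided that
eigenstates and all these twists are admitted as seeds.

\subsection{The deforming polynomial}
\label{sec:deform}

Let $L$ be exceptional with $m$ missing degrees. By Lemma~\ref{basic}(ii), $L$
has degree zero, and an eigenpolynomial of degree $n$ has the eigenvalue
$\lambda(n)$, where $\lambda\in\Pi_2$ is the symbol. The symbol is not constant.
Otherwise the nonzero operator $L-\lambda$ would annihilate polynomials of
arbitrarily large degree.

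Put $\cU_0=R$ and $\cU_{j+1}=\{f\in R\mid Lf\in\cU_j\}$. These spaces decrease.
They contain all eigenpolynomials, so their codimension is at most $m$. Once two
consecutive ones agree, all later ones do. Hence
\begin{equation}
 \cU=\cU_m=\{f\in R\mid Lf,\dots,L^mf\in R\}
 \label{U}
\end{equation}
is invariant under $L$.

By Lemma~\ref{basic}(iii),
$\cD_N\circ\phi_{N+1}^{c-N/2}\subset(\eta-\eta(c))\cD_N$. So the denominators of
$L,\dots,L^m$ can be removed, one linear factor at a time, by composing on the
right with polynomials. This gives a nonzero $w\in R$ with $wR\subset\cU$.

The next lemma provides a boundary point for $L$. It may be necessary to
\emph{reverse the orientation}, that is, to replace $(s,q)$ by $(-s,q^{-1})$.
This interchanges $A$ and $C$ and preserves all notions in Theorem~\ref{thm1}.

\begin{lemma}\label{boundary}
For a suitable orientation, one of the following holds.
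\begin{enumerate}
\item[\rm(a)] There are a point $a$ and, for all large $n$, subspaces
$G_n\subset\phi_n^aR$ of codimension at most $m$, such that
$LG_{n+1}\subset G_n$.
\item[\rm(b)] The lattice is {\rm AW}, $B$ and $C$ are bounded as $z\to\infty$,
and $A=O(z^{-4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cJ_N=\{K\in\cE_N\mid K\cU\subset R\}$. Then
\[
 \cD_N\subset\cJ_N\subset\cD_N\circ w^{-1},\qquad
 \cD_1\cJ_N\subset\cJ_{N+1},\qquad \cJ_NL\subset\cJ_{N+2}.
\]
In particular $\cJ_N$ is a free left $R$-module of rank $N+1$. For $K\in\cE_N$
as in \eqref{Kform}, define
\[
 \sigma(K)(s)=k_N(s+\tfrac N2)\prod_{j=1}^N\varphi(s+\tfrac j2).
\]
For $K'\in\cE_{N'}$ we have
\begin{equation}
 \sigma(KK')(s)=\sigma(K)(s+\tfrac{N'}2)\,\sigma(K')(s).
 \label{sigma}
\end{equation}
Since $\sigma(D)=-1$ and $\sigma(S)=\frac12\varphi(s+\frac12)$, we get
$\sigma(\cD_1)=\cO$ and $\sigma(\cD_N)\subset\cO$. Therefore
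$\sigma(\cJ_{N+1})$ contains the $\cO$-module generated by $\sigma(\cJ_N)$, and
all these sets lie in $w^{-1}\cO$. As $\cO$ is a principal ideal domain, there is
a nonzero $\omega\in\C(z)$ with
\begin{equation}
 \sigma(\cJ_N)=\omega^{-1}\cO\qquad\text{for all large }N.
 \label{omega}
\end{equation}
From $\cJ_NL\subset\cJ_{N+2}$ and \eqref{sigma} it follows that
\begin{equation}
 v(s)=\frac{\omega(s)}{\omega(s+1)}\,\sigma(L)(s)
 =\frac{\omega(s)}{\omega(s+1)}\,C(s+1)\varphi(s+\tfrac12)\varphi(s+1)\in\cO .
\end{equation}

\emph{Suppose that $v$ has a zero.} Write it as the point $a-1$, and put
\[
 G_{N+1}=\{f\in\cU\mid (Kf)(a+\tfrac N2)=0\ \text{ for all }K\in\cJ_N\}.
\]
This space has codimension at most $N+1$ in $\cU$. By Lemma~\ref{basic}(iii) it
lies in $\phi^a_{N+1}R$, so its codimension there is at most $m$.

Let $N$ be large, $c=a+\frac N2$, $f\in G_{N+2}$ and $K\in\cJ_N$. We must show
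that $(KLf)(c)=0$. The function $\omega\,\sigma(KL)$ equals
$(\omega\,\sigma(K))(s+1)\,v(s)$, so it vanishes at $a-1$. The ideal of this
point in $\cO$ is generated by
\[
 \eta(s+\tfrac N2+1)-\eta(c)\qquad\text{and}\qquad
 \varphi(s+\tfrac N2+1)-\varphi(c).
\]
Let $X=S+\frac12\varphi(c)D$. Then $(Xh)(c)=h(c+\frac12)$ for $h\in R$, and
$\sigma(X)=\frac12(\varphi(s+\frac12)-\varphi(c))$. By \eqref{sigma} and
\eqref{omega} we can write
\[
 KL=XK_1+\bigl(\eta-\eta(c)\bigr)K_2+K_3,
\]
with $K_1\in\cJ_{N+1}$, $K_2,K_3\in\cJ_{N+2}$ and $\sigma(K_3)=0$. We apply each
term to $f$ and evaluate at $c$. The first gives $(K_1f)(c+\frac12)=0$, and the
second gives zero.

The lowest shift is absent from $K_3$. For cH and bqJ put
$K_4=T^{-1/2}K_3$. For W and AW the highest shift is absent too, so
$K_3\in\cJ_N$, and we put $K_4=(S-\frac12\varphi(c+\frac12)D)K_3$. In both cases
$K_4\in\cJ_{N+1}$ and $(K_3f)(c)=(K_4f)(c+\frac12)=0$. This proves (a).

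\emph{Suppose that $v$ has no zero, for either orientation.} For cH, W and bqJ
it is then constant, so $A$ and $C$ are $O(\varphi^{-2})$ as $z\to\infty$. Since
\[
 L\eta^n=(L1)\,\eta^n+A\,(T-1)\eta^n+C\,(T^{-1}-1)\eta^n,\qquad
 (T^{\pm1}-1)\eta^n=O(\varphi\,\eta^{n-1}),
\]
the symbol $\lambda$ would be constant, which is impossible. For AW, $v$ is a
multiple of a power $z^k$. Then $C$ and $A$ have the exact orders $z^{k-2}$ and
$z^{-k-2}$ at infinity. As $L$ has degree zero, $A$, $B$ and $C$ are bounded
there, and $\lambda(n)=A(\infty)q^n+B(\infty)+C(\infty)q^{-n}$. Hence $k=\pm2$,
and (b) holds for one of the orientations.
\end{proof}

Case (b) is the continuous $q$-Hermite type, which is treated at the end of
\S\,\ref{sec:inter}. In case (a) we can now deform the Newton basis.

\begin{lemma}\label{deform}
In case {\rm(a)} there is a polynomial $\psi(\eta,n)\in R\otimes\Pi_N$, with
$N\le m(m+1)$ and of degree $d\le m$ in $\eta$, that has the following
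properties. Its coefficients are coprime binary forms. The functions
$\Psi_n=\psi(\eta,n)\phi_n^a$ lie in $\cU$ for $n\ge m$. For some $\mu\in\Pi_4$
they satisfy
\begin{equation}
 L\Psi_n=\lambda(n+d)\,\Psi_n+\mu(n)\,\Psi_{n-1}\qquad(n\in\Z).
 \label{rec}
\end{equation}
\end{lemma}

\begin{proof}
We regard $n$ as a variable. For $f\in F[\eta]$ consider the conditions
\begin{equation}
 L^j\bigl(f\phi_n^a\bigr)\in F[\eta]\,\phi^a_{n-j}\qquad(j=1,2,\ldots).
 \label{cond}
\end{equation}
By Lemma~\ref{basic}(iv), $L^j(\eta^i\phi^a_n)/\phi^a_{n-j}$ lies in
$\C(\eta)\otimes\Pi_{2j}$. The $j$-th condition asks for the vanishing of polar
parts in $\eta$. It is therefore a system of linear equations for the
coefficients of $f$, with entries in $\Pi_{2j}$.

Let $\cW_j$ be the space defined by the first $j$ conditions, with
$\cW_0=F[\eta]$. When $n$ is specialised to a large integer, these equations are
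satisfied by all of $G_n/\phi_n^a$. So all their minors of size $m+1$ vanish at
all large integers, and hence in $F$. Thus $\cW_j$ has codimension at most $m$.

We have $f\in\cW_{j+1}$ if and only if
$L(f\phi^a_n)=g(\eta,n-1)\phi^a_{n-1}$ with $g\in\cW_j$. Hence the chain
$\cW_j$ decreases strictly until it becomes constant. Its limit $\cW$ is defined
by at most $m$ equations, and the $i$-th of them can be taken with entries in
$\Pi_{2j}$ for some $j\le i$.

Let $\psi$ be a nonzero element of $\cW$ of least degree $d$. Then $d\le m$, and
$\psi$ is unique up to a factor in $F$. By Cramer's rule its coefficients can be
taken to be minors of the system. These are forms of one degree, which is at most
$2+4+\dots+2m=m(m+1)$. We divide them by their greatest common divisor and call
the resulting degree $N$. Coprimality implies that $\Psi_n\neq0$ for every $n$,
and that for $u\in F$
\begin{equation}
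 u\,\psi\in\C(\eta)\otimes\Pi_{N+j}\quad\Longrightarrow\quad u\in\Pi_j .
 \label{gauss}
\end{equation}
The same holds after a shift of $n$. By \eqref{cond} and \eqref{U},
$\Psi_n\in\cU$ for $n\ge m$.

Both $L\Psi_n$ and $\Psi_n$ have the form $g(\eta,n-1)\phi_{n-1}^a$ with
$g\in\cW$. In the combination $L\Psi_n-\lambda(n+d)\Psi_n$ the leading term
cancels, so the corresponding $g$ has degree at most $d$. It is then a multiple
of $\psi$, which gives \eqref{rec} with $\mu\in F$. Dividing \eqref{rec} by
$\phi^a_{n-1}$ shows that $\mu(n)\psi(\eta,n-1)\in\C(\eta)\otimes\Pi_{N+4}$. So
$\mu\in\Pi_4$ by \eqref{gauss}, and \eqref{rec} holds at every integer.
\end{proof}

\section{Intertwining relations}

\subsection{General setting}

An intertwining operator can be split into Darboux steps. This is known for
differential operators \cite{obl,ggm} and for difference operators
\cite[Proposition~6.1]{hi}. We include a proof, because our factors must be
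rational and must preserve $\C(\eta)$.

\begin{lemma}\label{chain}
Let $L$ and $L_0$ be second order operators with $LK=KL_0$, where $K\in\cE_M$ and
$k_0k_M\ne0$. Then there is a chain of Darboux steps
$L_0\to L_1\to\dots\to L_{M'}$, with right factors $\cF_1,\dots,\cF_{M'}$, such
that
\begin{equation}
 L=gL_{M'}g^{-1},\qquad K=g\,\cF_{M'}\cdots\cF_1\,\pi(L_0),\qquad
 M'+2\deg\pi=M .
 \label{fact}
\end{equation}
Here $g\in\C(\eta)$ and $\pi$ is a polynomial.
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being trivial. Let $\mathcal R$ be the
Euclidean ring $\C(z)[T,T^{-1}]$. The left ideal $\mathcal R\,T^{M/2}K$ is stable
under right multiplication by $L_0$. So $L_0$ acts linearly on the quotient,
which has dimension $M$ over $\C(z)$. This action commutes with left
multiplication by $T$. Its characteristic polynomial is therefore shift
invariant, and has constant coefficients.

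Let $E$ be a root of this polynomial. Then $T^{M/2}K$ and $L_0-E$ generate a
proper left ideal $I$. If $I$ is generated by $L_0-E$, then $K=K'(L_0-E)$ with
$K'\in\cE_{M-2}$ and $LK'=K'L_0$, and the induction applies.

Otherwise $I$ is generated by some $T-\rho(s)$ with $\rho\ne0$. Put
$u(s)=-\rho(s-\frac12)$ and $\cF=h\,(T^{1/2}+uT^{-1/2})$. For cH and bqJ we take
$h=1$. For W and AW the ideal $I$ is invariant under $s\to-s$, which forces
$u(s)u(-s)=1$. We then take $h=1+u(-s)$, or $h=\varphi$ if $u=-1$. This gives
$h(s)u(s)=h(-s)$, so $\cF\in\cE_1$ in all cases.

Now $L_0-E=\cB\cF$ and $K=K'\cF$. The quotients are unique, so they inherit the
symmetry under $s\to-s$ for W and AW. Hence $\cB\in\cE_1$ and $K'\in\cE_{M-1}$.
With $L_1=\cF\cB+E$ we get $LK'=K'L_1$. We apply the induction to $K'$ and use
$\pi(L_1)\cF=\cF\pi(L_0)$.
\end{proof}

\subsection{Intertwining the original and the exceptional systems}
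\label{sec:inter}

We now prove Theorem~\ref{thm1}, starting with case (a) of Lemma~\ref{boundary}.

The function $\mu$ vanishes at some integer not exceeding $m$. Otherwise
\eqref{rec} would show that all $\Psi_n$ lie in $\cU$, whereas $\Psi_n$ is nonzero
and has negative degree for $n<-d$. Let $n_0$ be the largest such integer. Then
$\Psi_n\in\cU$ for all $n\geq n_0$. Put
\[
 b=a+n_0+\tfrac N2,\qquad \lambda_0(n)=\lambda(n+n_0+d),\qquad
 \mu_0(n)=\mu(n+n_0).
\]
By Lemma~\ref{basic}(iv) at the point $b$, there is $K\in\cE_N$ with
$\hat K=\psi(\eta,n+n_0)\,\phi^a_{n_0+N}$. This means
\begin{equation}
 K\phi_n^b=\Psi_{n+n_0}.
 \label{K}
\end{equation}
Hence $K$ maps $R$ into $\cU$, and $K\in\cD_N$.

By the same lemma there is $H\in\cE_2$ with
\[
 H\phi^b_n=\lambda_0(n)\,\eta\,\phi^b_{n-1}
 =\lambda_0(n)\phi_n^b+\mu_1(n)\phi^b_{n-1},\qquad
 \mu_1(n)=\lambda_0(n)\,\eta(b+n-1).
\]
From \eqref{rec} and \eqref{K} we obtain
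\[
 (LK-KH)\phi_n^b=\bigl(\mu_0(n)-\mu_1(n)\bigr)\,\psi(\eta,n+n_0-1)\,
 \phi^a_{n_0+N+1}\;\phi^{b+N/2+1}_{n-N-2}.
\]
Since $LK-KH\in\cE_{N+2}$, \eqref{hat} and \eqref{gauss} give
\begin{equation}
 \mu_0-\mu_1\in\Pi_2 .
 \label{mu}
\end{equation}
So there is $L_0\in\cE_2$ with
\[
 L_0\phi_n^b=\bigl(\lambda_0(n)\eta+\mu_0(n)-\mu_1(n)\bigr)\phi^b_{n-1}
 =\lambda_0(n)\phi^b_n+\mu_0(n)\phi^b_{n-1}.
\]
Comparison with \eqref{rec} gives $LK=KL_0$. This relation shows that the two
extreme coefficients of $L_0$ are nonzero. As $\mu_0(0)=0$, the operator $L_0$
preserves $R$, and it is original.

We may assume that both extreme coefficients of $K$ are nonzero. For W and AW
they vanish together, and then $K\in\cD_{N-2}$. For cH and bqJ, if one of them
vanishes, then $K=K'T^{\pm1/2}$ with $K'\in\cD_{N-1}$. We then replace $K$ by
$K'$ and $L_0$ by the original operator $T^{\pm1/2}L_0T^{\mp1/2}$. For cH this
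only changes $b$ to $b\mp\frac12$ in \eqref{K} and \eqref{L0}. In the end
$K\in\cD_M$ with $M\le N\le m(m+1)$, and Lemma~\ref{chain} gives the Darboux
steps.

A nonconstant $\lambda\in\Pi_2$ satisfies $\lambda(n)\neq\lambda(n')$ for all
$0\le n'<n$ once $n$ is large. So for large $n$ the eigenpolynomial $p_n$ of $L_0$
exists, and eigenpolynomials of $L$ of large degree are unique up to a factor.
By Lemma~\ref{basic}(ii), $Kp_n$ has degree $n+e$ for large $n$, so it is that
eigenpolynomial.

For the converse, multiply the product of the right factors of the Darboux steps
by a common denominator $g$. The resulting operator sends $p_n$, for all large
$n$, to an eigenpolynomial of $gLg^{-1}$ whose degree is $n$ plus a constant.

It remains to find $K$ and $L_0$ in case (b). We replace the Newton basis by the
generating function of the continuous $q$-Hermite polynomials. This is the
formal series
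\[
 \Phi(y)=\sum_{n\geq0}H_n(\eta)\,y^n,\qquad H_0=1,\qquad
 \Phi(qy)=(1-\eta y+y^2)\,\Phi(y),
\]
in which $H_n$ has degree exactly $n$. It satisfies
\begin{equation}
 T^{\pm\frac12}\Phi(y)=(1-q^{-\frac12}z^{\pm1}y)\,\Phi(q^{-\frac12}y),
 \label{halfPhi}
\end{equation}
because both sides obey the same $q$-difference equation in $y$. As in
Lemma~\ref{basic}(iv), the formula $K\Phi(y)=\hat K(\eta,y)\Phi(q^{-N/2}y)$
identifies $\cE_N$ with the polynomials in $y$ of degree at most $N$ over
$\C(\eta)$.

For $f\in\C(y)[\eta]$ we impose the conditions
$L^j(f\Phi(y))\in\C(y)[\eta]\,\Phi(q^{-j}y)$. The $j$-th of them is a linear
system whose entries have degree at most $2j$ in $y$. To bound the total rank,
extend the scalars to $\C((y))$. Since $\Phi$ is a unit of $R[[y]]$, all the
conditions hold if the coefficients of the series $f\Phi$ lie in $\cU$. This
amounts to at most $m$ linear equations over $\C((y))$. So the rank is at most
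$m$.

The proof of Lemma~\ref{deform} now gives a solution $\psi\in\C[\eta,y]$ of least
degree in $\eta$. It has coprime coefficients and degree $N\le m(m+1)$ in $y$.
Put $\Psi(y)=\psi\,\Phi(y)$ and $\beta=B(\infty)$. By \eqref{halfPhi},
\begin{align*}
 \frac{(L-\beta)\Psi(y)}{\Phi(y/q)}
 ={}&A\,(1-q^{-1}yz)(1-yz)\,T\psi+(B-\beta)(1-q^{-1}y\eta+q^{-2}y^2)\,\psi\\
 &+C\,(1-q^{-1}yz^{-1})(1-yz^{-1})\,T^{-1}\psi .
\end{align*}
By (b), the degree of the right side in $\eta$ is at most that of $\psi$. Its
degree in $y$ is at most $N+2$. Minimality and coprimality give
$L\Psi(y)=\beta\Psi(y)+\mu(y)\Psi(y/q)$ with a polynomial $\mu$ of degree at most
two. Define $K\in\cE_N$ and $L_0\in\cE_2$ by
\[
 K\Phi(y)=\Psi(q^{-N/2}y),\qquad
 L_0\Phi(y)=\beta\,\Phi(y)+\mu(q^{-N/2}y)\,\Phi(y/q).
\]
Then $LK=KL_0$ and $K\in\cD_N$. Also $L_0H_n$ is a combination of $H_n$,
$H_{n-1}$ and $H_{n-2}$, and the symbol of $L_0$ is a shift of $\lambda$. So
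$L_0$ is original, and the argument ends as in case (a). This proves
Theorem~\ref{thm1}. \qed

\subsection{The seed solutions}

We now prove Theorem~\ref{thm2}. Under its hypothesis, $C$ has degree two for cH,
and $A(\infty)C(\infty)\ne0$ for AW. So the function $v$ in the proof of
Lemma~\ref{boundary} has a zero for the given orientation, and we are in case
(a). We keep $K$, $L_0$ and $b$ from \S\,\ref{sec:inter}. Equations \eqref{L0}
and \eqref{K} hold for a complex index. By \eqref{mu}, $\mu_0$ is a nonzero
element of $\Pi_4$.

Put $\chi_t=\phi^a_{t+n_0}$ and expand
\begin{equation}
 K\phi_t^b=\sum_{j=0}^d\psi_j(t)\,\chi_{t+j},\qquad
 L\chi_t=\sum_{l\ge0}\ell_l(t)\,\chi_{t-l}.
 \label{expand}
\end{equation}
The second sum is a formal expansion at $\eta=\infty$. All coefficients are
polynomials in $t$ or Laurent polynomials in $q^{t/2}$. The $\psi_j$ have no
common zero, and $\delta=\psi_d$ is the symbol of $K$.

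The symbol $\delta$ has exactly $M$ zeros. Indeed, every operator in the chain
\eqref{fact} has a shift of $\lambda$ as its symbol, and $\lambda-E$ has two zeros
for every $E$. So in each factorisation $\cB\cF$ both symbols have exactly one
zero. The factor $\pi(L_0)$ contributes $2\deg\pi$ zeros.

\paragraph{The formal kernel.}
Fix a class $\tau+\Z$ and put $\tau_k=\tau+k+\ve$. Let $\hat\cV$ be the space of
sequences $c=(c_k)_{k\in\Z}$ with entries in $\C((\ve))/\C[[\ve]]$ that vanish for
large $k$. Let $\cV$ be the subspace of finite sequences. Following \eqref{L0} and
\eqref{expand}, define
\begin{gather*}
 (\mathsf Kc)_k=\sum_j\psi_j(\tau_{k-j})c_{k-j},\qquad
 (\mathsf Lc)_k=\sum_l\ell_l(\tau_{k+l})c_{k+l},\\
 (\mathsf L_0c)_k=\lambda_0(\tau_k)c_k+\mu_0(\tau_{k+1})c_{k+1}.
\end{gather*}
Then $\mathsf{LK}=\mathsf{KL}_0$, since the matrix entries of both sides agree at
all integer arguments. So $\cK_\tau=\ker\mathsf K$ is invariant under
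$\mathsf L_0$ and under multiplication by $\ve$.

The equation $\mathsf Kc=0$ expresses $\delta(\tau_k)c_k$ through the entries
above $c_k$. Multiplication by $\delta(\tau_k)$ is surjective, and the dimension
of its kernel is the order of the zero of $\delta$ at $\tau+k$. Every element of
this kernel therefore occurs as the highest entry of some $c\in\cK_\tau$.
Summing over the classes gives
\begin{equation}
 \sum_\tau\dim\cK_\tau=M .
 \label{dim}
\end{equation}

\paragraph{The kernel consists of finite sequences.}
Suppose that $\cK_\tau\not\subset\cV$. The commuting operators $\ve$ and
$\mathsf L_0$ have a common eigenvector in the image of $\cK_\tau$ in
$\hat\cV/\cV$. So there are $c\in\cK_\tau\setminus\cV$ and $E\in\C$ such that
$\ve c$ and $(\mathsf L_0-E)c$ lie in $\cV$.

Solving downwards from $j=d$, we find $\psi'_d,\dots,\psi_1',u\in F$ with
\[
 K\phi_t^b=(\lambda_0(t)-E)\Psi'_t+\mu_0(t)\Psi'_{t-1}+u(t)\chi_t,\qquad
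 \Psi'_t=\sum_{j=1}^d\psi'_j(t)\chi_{t+j}.
\]
In matrix form this reads $\mathsf K=\mathsf K'(\mathsf L_0-E)+u$. Applying it to
$c$ at very negative positions gives $u(\tau+k)c_k=0$ there. Infinitely many
$c_k$ are nonzero, so $u=0$. This is absurd if $d=0$.

If $d\geq1$, we cancel $\mathsf L_0-E$, which is triangular with a nonzero
diagonal over $F$. We obtain $\mathsf{LK}'=\mathsf K'\mathsf L_0$, that is,
$L\Psi'_t=\lambda_0(t)\Psi'_t+\mu_0(t)\Psi'_{t-1}$. But $\Psi'_t$ is $\chi_{t+1}$
times a polynomial of degree $d-1$. After a shift of $t$, this polynomial
satisfies \eqref{cond}, which contradicts the minimality of $d$. Hence
$\cK_\tau\subset\cV$.

\paragraph{The number of seeds.}
Let $k_1\le\dots\le k_r$ be the integers $k$ with $\mu_0(\tau+k)=0$, repeated
according to multiplicity. Suppose that $k$ is the lowest position occupied by a
finite dimensional $\mathsf L_0$-invariant subspace of $\cV$. Then
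$\mu_0(\tau_k)c_k=0$ for all its elements $c$. We apply this successively to the
spaces $\ve^j\cK_\tau$. It follows that $\ve^j\cK_\tau$ vanishes at all positions
below $k_{j+1}$, and that $\ve^r\cK_\tau=0$.

Let $\cK^{(j)}=\{c\in\ve^j\cK_\tau\mid\ve c=0\}$. Let $\Lambda_j$ be the set of
positions of the lowest nonzero entries of its nonzero elements. Then
$\dim\cK_\tau=\sum_j\dim\cK^{(j)}=\sum_j|\Lambda_j|$. If $k\in\Lambda_j$ and
$\mu_0(\tau+k)\neq0$, applying $\mathsf L_0$ shows that $k-1\in\Lambda_j$. So
$\Lambda_j$ is a union of at most $r-j$ intervals.

No interval contains $d+1$ integers $k,\dots,k+d$. Otherwise some $c\in\cK^{(j)}$
would have $c_k=\ve^{-1}$ as its only nonzero entry up to position $k+d$. Then
$\mathsf Kc=0$ would give $\psi_i(\tau+k)=0$ for all $i$, which is impossible.
Therefore
\begin{equation}
 \dim\cK_\tau\le\tfrac12r(r+1)\,d .
 \label{count}
\end{equation}
The numbers $r$ for the different classes add up to at most four, and $d\le m$.
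So \eqref{dim} gives $M\le10m$.

\paragraph{The Casoratian.}
For $c\in\cK_\tau$ put $y_c=\Res_{\ve=0}\sum_kc_k\phi^b_{\tau_k}$. This function
has the form stated in Theorem~\ref{thm2}, and $Ky_c=0$ by \eqref{expand}. Let
$c$ run through bases of the spaces $\cK_\tau$. Formula \eqref{cas} follows once
we show that the Casoratian of these $M$ functions is not identically zero. We
may assume $M\geq1$.

The Casoratian is a nonzero multiple of $\det(X_jy_c)$, where
$X_j=S^{M-1-j}D^j$ and $0\le j<M$. Put $\theta_t=\phi_{t-M+1}^{b+(M-1)/2}$. For
$X\in\cE_{M-1}$, formula \eqref{hat} gives
\[
 Xy_c=\Res_{\ve=0}\,\theta_{\tau_0}\langle X,c\rangle,\qquad
 \langle X,c\rangle=\sum_kc_k\,\hat X(\eta,\tau_k)\,
 \frac{\theta_{\tau_k}}{\theta_{\tau_0}} .
\]
The coefficients of $\langle X,c\rangle$ are rational in $\eta$. For generic $s$,
the factor $\theta_{\tau_0}(s)$ is a unit of $\C[[\ve]]$, so it acts invertibly
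on $\cK_\tau$. Hence, if the Casoratian vanishes, so does
$\det(\Res\langle X_j,c\rangle)$.

In that case some nonzero $X\in\cE_{M-1}$ satisfies $\Res\langle X,c\rangle=0$ for
all $c$ in all the spaces $\cK_\tau$. These spaces are stable under $\ve$, so
$\langle X,c\rangle=0$. The leading term at $\eta=\infty$ shows that the symbol of
$X$, taken at $\tau_k$, annihilates the highest entry $c_k$ of every such $c$. So
this symbol vanishes at all $M$ zeros of $\delta$, with their multiplicities. This
is impossible for a nonzero element of $\Pi_{M-1}$, and \eqref{cas} is proved.

Finally, suppose that no two zeros of $\mu_0$ differ by an integer. Then $r\le1$
for every class, so $\ve\cK_\tau=0$, and $\dim\cK_\tau\le m$ by \eqref{count}. The
functions $y_c$ for the class of $t_i$ form an $L_0$-invariant subspace of
$\phi^b_{t_i}R$. On $\phi^b_{t_i}R$ the operator $L_0$ is triangular with the
diagonal entries $\lambda_0(t_i+k)$, $k\geq0$. If these are distinct, the subspace
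is spanned by eigenfunctions. This proves Theorem~\ref{thm2}. \qed

\subsection{A system that needs two steps}
\label{sec:example}

On the lattice cH take $h(s)=(s+\alpha)(s+\beta)$ with real $\alpha,\beta>1$, and
let
\begin{equation}
 L=\frac{(s-1)\,h(s)}{s}\,(T-1)+\frac{(s+1)\,h(-s)}{s}\,(T^{-1}-1).
 \label{ex}
\end{equation}
For a polynomial $f$, the function $Lf$ is a polynomial if and only if
$f(1)=f(-1)$. Moreover $(Lf)(\pm1)=2h(-1)\bigl(f(0)-f(\pm1)\bigr)$. So the space
of polynomials with $f(1)=f(-1)$ is invariant. It contains the degrees
$0,2,3,\ldots$, and the symbol $n(n+2\alpha+2\beta-3)$ takes distinct values at
them. Thus $L$ is exceptional with exactly one missing degree. By
Theorem~\ref{thm1}, two Darboux steps suffice.

To see that fewer do not, we use the gauge invariants $B(s)$ and $A(s)C(s+1)$.
For \eqref{ex} the first is a polynomial, while
\[
 A(s)C(s+1)=\frac{(s-1)(s+2)}{s(s+1)}\,h(s)\,h(-s-1)
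\]
has a pole at $s=0$. Original operators on this lattice have polynomial
coefficients, so $L$ is not gauge equivalent to one of them.

Suppose now that $L_0=A_0T+B_0+C_0T^{-1}$ is original, that $L_0-E=\cB\cF$, and
that $L$ is gauge equivalent to $\cF\cB+E$. Write
$\cF=f_+T^{1/2}+f_-T^{-1/2}$ and $\cB=b_+T^{1/2}+b_-T^{-1/2}$, and put
$u_\pm(s)=f_\pm(s)\,b_\mp(s\pm\frac12)$. Then
\[
 u_++u_-=B-E,\qquad u_+u_-=A_0(s-\tfrac12)C_0(s+\tfrac12),\qquad
 u_+(s)\,u_-(s+1)=A(s)C(s+1).
\]
The rational functions $u_\pm$ have a polynomial sum and a polynomial product, so
they are polynomials. The third equation then contradicts the pole. Hence
\eqref{ex} needs exactly two steps.

\section{Summary and Comments}

The intertwining relation of Odake and Sasaki \cite{os10} holds, with several
steps in place of one, for every exceptional second order difference operator on
the lattices of the Askey scheme. This is the difference analogue of the Bochner
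type theorem of \cite{ggm}, and it comes with an explicit bound on the number of
steps. For the continuous Hahn, Wilson and Askey-Wilson types, all eigenpolynomials
of large degree are Casoratians \eqref{cas} of original polynomials with explicit
seeds.

The proofs are algebraic and do not distinguish imaginary from real shifts.
Theorem~\ref{thm1} therefore applies equally to operators of the Charlier,
Meixner, Hahn and ($q$-)Racah types, whenever they have eigenpolynomials of all
but finitely many degrees. It says nothing about families for which only finitely
many eigenpolynomials are assumed, or about roots of unity $q$.

The example \eqref{ex} shows that the bound of $m$ steps, proposed in \cite{gkm}
for differential equations, does not carry over to difference operators. It has
no bearing on the original conjecture. The bound $m(m+1)$ is optimal for $m=1$,
but we have not determined the optimal bound for $m\geq2$. A bound linear in $m$
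is proved only under the hypothesis of Theorem~\ref{thm2}.

We have not addressed which seeds and parameters give a positive weight and a
hermitian Hamiltonian. Theorem~\ref{thm2} reduces this question, for the three
types of \cite{os10}, to the study of the Casoratians \eqref{cas}.

\end{document}
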